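\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sys}{\mathrm{Sys}}
\newcommand{\Area}{\mathrm{Area}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmNN}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Universality for local maxima of the systole]{Universality for local maxima of the systole of translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the topological spaces that occur as connected components of the set of local maxima of the relative systole on a projectivized stratum of translation surfaces: they are the connected locally compact semialgebraic sets. Each of them occurs in every nonhyperelliptic component of every stratum of large enough genus, and the dimension of the set of local maxima grows linearly with the genus. We also give negative answers to two questions of Boissy and Geninska on rigid surfaces.
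\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the \emph{relative systole} $\Sys(S)$ of a translation surface $S$, that is, the least length of a saddle connection of $S$. Let $\CC$ be a connected component of a stratum, and let $\mathbb{P}\CC$ be its quotient by rotations and scalings. Evaluated on representatives of area one, $\Sys$ is a function on $\mathbb{P}\CC$. We want to describe the set $\MM(\CC)\subset\mathbb{P}\CC$ of its local maxima.

Boissy and Geninska \cite{BG1} proved that the global maxima are the surfaces triangulated by their shortest saddle connections (see also Judge and Parlier \cite{JP} for surfaces with one singularity). They also found nonglobal local maxima in all strata of genus at least three. In \cite{BG2} they showed that, in the absence of marked points, such maxima exist in $\CC$ exactly when $\CC$ is not hyperelliptic. All their examples are made of equilateral triangles and regular hexagons, and are isolated points of $\MM(\CC)$. More recently, Dey and Sanki \cite{DS} joined certain surfaces tiled by regular polygons to global maxima by paths along which $\Sys$ increases.

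For Euclidean lattices and for hyperbolic surfaces, the local maxima of the systole are isolated and are characterized by a criterion that goes back to Voronoi, see Schmutz \cite{Sch} and Bavard \cite{Ba}. The systole is even a topological Morse function, by Ash \cite{Ash} and Akrout \cite{Ak}. We show that for translation surfaces the local maxima need not be isolated, and that their topology is as complicated as it can be.

Section~2 fixes the notation and recalls the results that we use. In Section~3 we check that $\MM(\CC)$ is always homeomorphic to a locally compact semialgebraic set. Sections~4 and~5 contain the main construction, and in Section~6 we deduce from it the converse (see Theorem~\ref{th:univ}).

\begin{thmNN}
For a nonempty topological space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is homeomorphic to a connected locally compact semialgebraic set.
\item $X$ is homeomorphic to a connected component of $\MM(\CC)$ for some $\CC$.
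\item $X$ is homeomorphic to a connected component of $\MM(\CC)$, consisting of nonglobal maxima, for every nonhyperelliptic component $\CC$ of every stratum of large enough genus.
\end{enumerate}
\end{thmNN}

For instance, $X$ can be any connected finite simplicial complex. The existence results of \cite{BG1,BG2} correspond to the case of a point. The theorem applies in particular to $\HH(2g-2)$, so the phenomenon is not due to singularities that move freely like the loose disks of a packing \cite{CD}. Neither restriction in (3) can be dropped: $\MM(\CC)$ is finite in a hyperelliptic component without marked points, and it always has finitely many connected components, so the genus must depend on $X$. We do not determine the least genus that works for a given $X$. We do obtain the right order of growth for the dimension (see Theorem~\ref{th:dim}).

\begin{thmNN}
There is a constant $g_1$ such that, for every nonhyperelliptic component $\CC$ of a stratum of genus $g\geq g_1$, the set $\MM(\CC)$ contains an embedded cube of dimension $\lfloor g/g_1\rfloor$.
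\end{thmNN}

Without marked points $\mathbb{P}\CC$ has real dimension at most $8g-8$, so only the constant can be improved.

The proofs rest on surfaces made of stiff bodies that rotate against each other, the area being a prescribed function $\sum J_{ab}\cos(\theta_a-\theta_b)$ of the rotation angles. Several ingredients are borrowed. Gluing along slits is used in the same way in \cite{BG1,BG2}. Stiffness is obtained from Maxwell's correspondence between piecewise affine functions and stresses; see Connelly \cite{Co} for the role of stresses in packings. Equations are encoded with the contraparallelograms of Kempe \cite{Ke}, in the spirit of the universality theorem of Kapovich and Millson for linkages \cite{KM}. Manifolds of local minima for sums of cosines were found by Sclosa \cite{Scl} in the context of the Kuramoto model.

Section~7 is about the number of shortest saddle connections. A surface is called \emph{rigid} in \cite{BG1} if this number has a strict local maximum there. In \cite[Section~5.2]{BG1} it is asked whether every local maximum of $\Sys$ is rigid, and whether every rigid surface made of equilateral triangles and regular hexagons is a local maximum. Both answers are negative (Propositions~\ref{prop:nonrigid} and~\ref{prop:rigid}).

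\section{Background}
We write $\HH(k_1,\dots,k_r)$ for the stratum of translation surfaces with singularities of orders $k_i\geq 0$, hence of angles $2\pi(k_i+1)$. Singularities of order $0$ are marked points, and $k^j$ stands for $j$ singularities of order $k$. Throughout, $\zeta=e^{i\pi/3}$. Rather than fixing the area, we use
$$\mathcal{A}([S])=\Area(S)/\Sys(S)^2,$$
so that $\MM(\CC)$ is the set of local minima of $\mathcal{A}$ on $\mathbb{P}\CC$. We use the following known facts.
\begin{itemize}
\item[(a)] The level sets of $\mathcal{A}$ are compact. Every surface has a canonical Delaunay decomposition into cyclic polygons, whose subdivisions by diagonals are the Delaunay triangulations \cite{MS}. These contain all shortest saddle connections \cite[Lemma~3.1]{BG1}.
\item[(b)] A surface is a global maximum of $\Sys$ if and only if its shortest saddle connections triangulate it \cite[Theorem~3.3]{BG1}. In a hyperelliptic component without marked points, all local maxima are global \cite{BG2}.
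\item[(c)] A stratum of genus at least $4$ without marked points has one nonhyperelliptic component if some $k_i$ is odd. Otherwise it has two, distinguished by the \emph{parity} $\sum_i(\mathrm{ind}(a_i)+1)(\mathrm{ind}(b_i)+1)\bmod 2$, where $a_i,b_i$ are simple closed curves forming a symplectic basis of homology and $\mathrm{ind}$ is the turning number \cite{KZ}. Marking points does not change the set of components; a component with marked points is called nonhyperelliptic if it is so once they are forgotten.
\item[(d)] Every component contains a surface consisting of one horizontal cylinder. The lengths of its horizontal saddle connections, its height and its twist can be chosen freely (\cite{KZ}, see the proof of \cite[Lemma~3.2]{BG1}).
\end{itemize}

A \emph{unit decomposition} of a translation surface, possibly with boundary, is a decomposition into simple plane polygons, called \emph{tiles}, glued edge to edge, such that the vertices are the singularities, all edges have length $1$, and distinct vertices of a tile are at distance at least $1$ in the plane. Flat angles are allowed. If all tiles are triangles, the surface is \emph{equilateral}. By (d), every component contains an equilateral surface. More generally, in (d) we may give the horizontal saddle connections any integer lengths and mark their integer points; a suitable height and twist then give an equilateral surface.

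\begin{lemma}\label{lem:unit}
If $S$ has a unit decomposition, then $\Sys(S)=1$, and the shortest saddle connections are the edges and the diagonals of length $1$ of the tiles.
\end{lemma}
\begin{proof}
A point at distance at least $1$ from both ends of a unit segment is at distance at least $\sqrt3/2$ from the segment. So if a saddle connection crosses an edge, its parts before the first crossing and after the last crossing both have length at least $\sqrt3/2$.
\end{proof}

A \emph{deformation} of a unit decomposition multiplies the holonomy of each edge $e$ by $\exp(\varepsilon_e+i\alpha_e)$, with $\varepsilon_e,\alpha_e$ real, in such a way that every tile still closes up. For a closed surface, the small deformations give a neighborhood in the stratum. A deformation is \emph{expanding} if all $\varepsilon_e$ are nonnegative, and we then put $\rho=\sum_e\varepsilon_e$. For a triangle with sides $e_1,e_2,e_3$ in counterclockwise order, the angles and the area are smooth functions of the side lengths, and
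\begin{align}
\alpha_{e_1}-\tfrac13(\alpha_{e_1}+\alpha_{e_2}+\alpha_{e_3})&=\tfrac1{\sqrt3}(\varepsilon_{e_3}-\varepsilon_{e_2})+O(\rho^2),\label{eq:angle}\\
\Area&=\tfrac{\sqrt3}4+\tfrac{\sqrt3}6(\varepsilon_{e_1}+\varepsilon_{e_2}+\varepsilon_{e_3})+O(\rho^2).\label{eq:area}
\end{align}

Let $\gamma$ and $\gamma'$ be edges of unit decompositions of closed surfaces $S$ and $S'$, and assume that $\gamma$ has distinct endpoints, of orders $x,y$. Rotate $S'$ so that the two edges have the same holonomy, cut along them and reglue crosswise. We call the result a \emph{slit sum}. It has a unit decomposition with the same tiles. If $\gamma'$ has distinct endpoints of orders $x',y'$, the endpoints give two singularities, of orders $x+x'+1$ and $y+y'+1$. If $\gamma'$ is a loop at a point of order $x'$, they merge into one singularity of order $x+y+x'+2$.

\section{The set of local maxima}
\begin{proposition}\label{prop:finite}
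The function $\mathcal{A}$ takes finitely many values on $\MM(\CC)$, and $\MM(\CC)$ is homeomorphic to a locally compact semialgebraic set.
\end{proposition}
\begin{proof}
Surfaces of $\CC$ have finitely many combinatorial types of triangulations by saddle connections. For each type, the edge holonomies $z=(z_e)$ range over an open semialgebraic subset of a vector space, and the map to $\mathbb{P}\CC$ is continuous and open. Being Delaunay is a closed semialgebraic condition on $z$. Near a Delaunay point we have $\mathcal{A}=\Area(z)/\min_e|z_e|^2$ by (a). By the Tarski--Seidenberg theorem, the Delaunay points that represent elements of $\MM(\CC)$ form a semialgebraic set, and so $\mathcal{A}(\MM(\CC))$ is semialgebraic. A function on a second countable space has countably many locally minimal values. Hence $\mathcal{A}(\MM(\CC))$ is finite.

Let $Y\subset\mathbb{P}\CC$ be the union of the corresponding level sets, and let $Z$ be the set of Delaunay points above $Y$ with $\min_e|z_e|=1$. Since $Y$ is compact, the circumradii of the triangles are bounded on $Z$. The sides have length at least $1$, so the triangles cannot degenerate, and $Z$ is a compact semialgebraic set. Two points of $Z$ have the same image if and only if they differ by a rotation, a relabelling, and a change of diagonals in the Delaunay polygons. This is a closed semialgebraic equivalence relation. By Brumfiel's theorem \cite{Br}, the quotient of a compact semialgebraic set by such a relation is a semialgebraic set, with semialgebraic projection. Thus $Y$ is homeomorphic to a compact semialgebraic set in which $\MM(\CC)$ is semialgebraic. Finally $\MM(\CC)$ is open in $Y$, because a point close to a local minimum and at the same level is a local minimum.
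\end{proof}

\section{Stiff surfaces}
Let $\delta>0$. An equilateral surface with boundary is \emph{$\delta$-stiff} if every small enough expanding deformation satisfies
$$\varepsilon_e+|\alpha_e-\alpha_{e'}|\leq\delta\rho\qquad\text{for all boundary edges } e,e'.$$
In view of \eqref{eq:area}, any change in the shape of the boundary is then very expensive in area.

\begin{proposition}\label{prop:stiff}
Let $P$ be a simple polygon whose edges are unit edges of the lattice $\Z[\zeta]$, with interior angle $\beta(x)$ at the vertex $x$. Let $w(x)\geq0$ be integers with even sum such that
$$\beta'(x):=2\pi(w(x)+1)-\beta(x)\geq 4\pi/3.$$
For every integer $k\geq1$ and every $\delta>0$ there is a connected $\delta$-stiff surface $B$ such that:
\begin{enumerate}
\item $B$ has $k+1$ boundary components. Each is a copy of $\partial P$, with $B$ on the side opposite to $P$ and with angle $\beta'(x)$ at $x$.
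\item The interior vertices have order $k$, except for the $2k+2$ endpoints of $k+1$ disjoint edges, which are marked points.
\end{enumerate}
\end{proposition}

We start with an identity. For a real function $\varphi$ on the vertices of an equilateral surface and an edge $e$ with endpoints $x,y$, put
$$\kappa_\varphi(e)=\sum_{xyz}\Big(\varphi(z)-\frac{\varphi(x)+\varphi(y)}2\Big),$$
where the sum is over the one or two triangles $xyz$ adjacent to $e$.

\begin{lemma}\label{lem:maxwell}
Let $B$ be a compact equilateral surface and let $\varphi$ vanish on $\partial B$. Then $\sum_e\kappa_\varphi(e)\varepsilon_e=O(\rho^2)$ for small expanding deformations, with a constant depending on $B$ and $\varphi$.
\end{lemma}
\begin{proof}
In a triangle as in \eqref{eq:angle}, let $\varphi_j$ be the value at the vertex opposite to $e_j$, with $j\in\Z/3$. The increment of $\varphi$ along $e_j$ is $\varphi_{j+2}-\varphi_{j+1}$, and \eqref{eq:angle} gives
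$$\sum_j(\varphi_{j+2}-\varphi_{j+1})\alpha_{e_j}=\frac1{\sqrt3}\sum_j(2\varphi_j-\varphi_{j+1}-\varphi_{j+2})\varepsilon_{e_j}+O(\rho^2).$$
Sum over all triangles. On the left, the two terms of an interior edge cancel and the term of a boundary edge is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stiff}]
\emph{Step 1: an infinite collar.} A \emph{full sector} is a copy of $\{u+v\zeta: u,v\geq0\}$, and a \emph{truncated sector} is a copy of its subset $\{u+v\geq1\}$. Attach a truncated sector, along its unit side, to the outer side of each edge of $\partial P$. At each vertex $x$ insert $3\beta'(x)/\pi-4$ full sectors, and glue consecutive sectors along their boundary rays. We get a half-open flat annulus $C$ made of unit triangles, with boundary angles $\beta'(x)$ and with angle $2\pi$ at all interior vertices. Define the \emph{level} $d$ of a vertex to be $u+v$ in a full sector and $u+v-1$ in a truncated one. It is the combinatorial distance to $\partial C$.

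There are three kinds of edges: \emph{level edges}, on which $d$ is constant; \emph{ray edges}, which separate two sectors; and \emph{oblique edges}, which lie on a line $u=j$ or $v=j$ of a sector, with $j\geq1$. Write $s_+=\max(s,0)$ and consider the functions
$$h_j=(d-j)_+\quad(j\geq0),\qquad \psi_j=(u-j)_++(v-j)_+-(u+v-j)_+\quad(j\geq1).$$
The function $\psi_j$ vanishes on the rays, so it is well defined, and $-j\leq\psi_j\leq0$. All these functions vanish on $\partial C$. Directly from the definition:
\begin{itemize}
\item $\kappa_{h_j}$ equals $1$ on the level edges of level $j$ and on the ray edges contained in $\{d\geq j\}$, and $0$ on all other edges;
\item $\kappa_{\psi_j}$ equals $1$ on the oblique edges of the lines $u=j$ and $v=j$, and $0$ on the other oblique edges. It is at least $-1$ on level edges. It is at least $-2$ on ray edges, because $\psi_j\in\{-1,0\}$ when $u=1$ or $v=1$.
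\end{itemize}
Hence $\varphi=\psi_1+\psi_2+5(h_0+h_1+h_2)$ satisfies
\begin{equation}\label{eq:phi}
\kappa_\varphi\geq0\text{ on }C,\qquad \kappa_\varphi\geq1\text{ on }\{d\leq2\},\qquad 15d-18\leq\varphi\leq15d.
\end{equation}

\emph{Step 2: closing the collar.} Since $\partial P$ is a closed curve in the plane, the developing map $\mathrm{dev}\colon C\to\C$ is well defined. It is proper, being an isometry on each sector. Fix a regular lattice hexagon $H$ centered at $0$ that contains $P$ in its interior. Above the exterior of $H$, the map $\mathrm{dev}$ is a finite covering, which is connected because $C$ has one end. The number of sectors is $\frac3\pi\sum(\beta'(x)-\pi)=6(1+W)$, where $W=\sum w(x)$. So the degree of the covering is $1+W$.

As $W$ is even, there are equilateral surfaces in $\HH(W)$ and in $\HH(W,0)$. Let $Y$ be one of them, with edges in the directions of $\Z[\zeta]$. Dilate it by a large odd integer $R$ and subdivide it into unit triangles. Around the point of order $W$ it now contains the cover of $H$ of degree $1+W$ branched at $0$. Replace this cover by $\mathrm{dev}^{-1}(H)$. We obtain a compact connected equilateral surface $B'$ with boundary $\partial C$, all of whose interior vertices have angle $2\pi$. Given an integer $T$, it contains the part $\{d\leq T+4\}$ of $C$ once $R$ is large.

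By Euler's formula, a subdivision with $R$ odd does not change the parity of the number of vertices of $Y$. The replacement changes this number by an amount that does not depend on $Y$. So for one of the two choices of $Y$, the number of interior vertices of $B'$ is even. Choose a level edge of level $3$. Give the value $1\in\Z/(k+1)$ to half of the interior vertices not on this edge, and the value $-1$ to the other half. Let $B\to B'$ be a cyclic cover of degree $k+1$ with these local monodromies; it is trivial over the boundary. Then $B$ is connected and satisfies (1) and (2).

\emph{Step 3: stiffness.} Pull $d$ and $\varphi$ back to $B$. For $3\leq t\leq T+2$, let $\varphi_t$ equal $\varphi$ at the vertices of level at most $t$, and $15t$ at all other vertices of $B$. If $e$ has an endpoint of level less than $t$, then $\kappa_{\varphi_t}(e)=\kappa_\varphi(e)$. If both endpoints have their level in $\{t,t+1\}$, then $|\kappa_{\varphi_t}(e)|\leq66$ by \eqref{eq:phi}. In all other cases $\kappa_{\varphi_t}(e)=0$. A given edge is in the second case for at most two values of $t$. Summing Lemma~\ref{lem:maxwell} over $t$, we find
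$$T\sum_{e\subset\{d\leq2\}}\varepsilon_e\leq132\rho+O(\rho^2)\leq133\rho$$
for small enough expanding deformations.

Any two triangles of $\{d\leq2\}\subset B$ are joined by a chain of adjacent triangles in this set. Indeed this holds in $B'$, and the cover is totally ramified at the vertices of level $1$. The number of these triangles does not depend on $T$. By \eqref{eq:angle}, boundary edges therefore satisfy $\varepsilon_e+|\alpha_e-\alpha_{e'}|\leq c\rho/T$ for $\rho$ small, with $c$ independent of $T$. It suffices to take $T\geq c/\delta$.
\end{proof}

\section{Ridges of the systole}
Let $(S_\theta)_{\theta\in\Omega}$ be a continuous family of closed surfaces with unit decompositions of a fixed combinatorial type, where $\Omega$ is compact. We call it a \emph{ridge} if the following holds for every $\theta^*\in\Omega$ and every neighborhood $V$ of $\theta^*$ in $\Omega$: for each small enough deformation $S$ of $S_{\theta^*}$ with $\Sys(S)\geq1$, there is $\theta\in V$ such that either $\Area(S)>\Area(S_\theta)$, or the edge holonomies of $S$ are those of $S_\theta$ up to a common rotation. By \eqref{eq:area}, a single closed equilateral surface is a ridge.

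\begin{lemma}\label{lem:ridge}
In a ridge, $[S_{\theta^*}]$ is a local maximum of $\Sys$ if and only if $\theta^*$ is a local minimum of $\theta\mapsto\Area(S_\theta)$. In this case, given a neighborhood $V$ of $\theta^*$, every local maximum close enough to $[S_{\theta^*}]$ is of the form $[S_\theta]$ with $\theta\in V$ and $\Area(S_\theta)=\Area(S_{\theta^*})$.
\end{lemma}
\begin{proof}
The first statement follows from the definition and Lemma~\ref{lem:unit}. For the second, shrink $V$ so that $\theta^*$ minimizes the area on $V$. By Proposition~\ref{prop:finite}, a nearby local maximum $S$ with $\Sys(S)=1$ has the same area as $S_{\theta^*}$. This excludes the alternative $\Area(S)>\Area(S_\theta)$.
\end{proof}

For $n\geq1$, consider the polytope
$$\Delta_n=\{(\theta_0,\dots,\theta_n)\in\R^{n+1}:\ \theta_0=0,\ |\theta_a-\theta_b|\leq\pi/3\text{ for all }a,b\}.$$
A \emph{cosine sum} is a function on $\Delta_n$ of the form
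$$F(\theta)=\sum_{a<b}J_{ab}\cos(\theta_a-\theta_b),\qquad J_{ab}\in\Z.$$

\begin{theorem}\label{th:ridge}
Let $F$ be a cosine sum. There is $g_0$ such that, for every $m\geq1$, every nonhyperelliptic component of every stratum of genus $g\geq mg_0$ contains a ridge $(S_\theta)$, indexed by $\theta=(\theta^1,\dots,\theta^m)\in\Delta_n^m$, with the following properties.
\begin{enumerate}
\item $\Area(S_\theta)=c_0+\sum_{l=1}^m c_lF(\theta^l)$ for some constants with $c_1,\dots,c_m>0$.
\item The class $[S_\theta]$ determines the set $\{\theta^1,\dots,\theta^m\}$.
\item No $S_\theta$ is a global maximum of $\Sys$.
\end{enumerate}
\end{theorem}

We first describe some flexible tiles. We then glue stiff surfaces to them, and finally adjust the stratum and the component by slit sums.

\subsection{Notched hexagons}
For $|t|\leq\pi/3$, consider the polygonal paths with successive steps
$$U_t=(\zeta,\ \zeta^2e^{it},\ \zeta e^{it},\ \zeta^2,\ \zeta),\qquad D_t=(\zeta^{-1},\ \zeta^{-2},\ \zeta^{-1}e^{it},\ \zeta^{-2}e^{it},\ \zeta^{-1}).$$
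A \emph{bump} is $U_t$, followed by a horizontal step $12$ and by $D_t$. A \emph{pit} is $D_t$, followed by a horizontal step $11$ and by $U_t$. Their total holonomies are $13$ and $12$, whatever $t$ is. Bumps and pits are called \emph{notches} (Figure~\ref{fig:notch}). The steps that depend on $t$ are \emph{movable}, and the four points of a notch where a movable step meets a fixed one are its \emph{hinges}.

\begin{figure}[htb]
\begin{tikzpicture}[scale=0.3]
\draw (0,0)--++(3,0)--++(60:1) coordinate (a) --++(120:1)--++(60:1)--++(120:1)--++(60:1)--++(12,0)--++(-60:1)--++(-120:1) coordinate (b) --++(-60:1)--++(-120:1)--++(-60:1)--++(6,0)--++(-60:1)--++(-120:1) coordinate (c) --++(-60:1)--++(-120:1)--++(-60:1)--++(11,0)--++(60:1) coordinate (d) --++(120:1)--++(60:1)--++(120:1)--++(60:1)--++(3,0);
\draw[line width=2pt] (a)--++(120:1)--++(60:1);
\draw[line width=2pt] (d)--++(120:1)--++(60:1);
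\draw[line width=2pt] (b)--++(-60:1)--++(-120:1);
\draw[line width=2pt] (c)--++(-60:1)--++(-120:1);
\node at (27,3) {\small interior};
\end{tikzpicture}
\caption{A bump and a pit for $t=0$. Movable steps are thick.}
\label{fig:notch}
\end{figure}

Take a large regular hexagon with integer side length and a horizontal bottom side. Replace some segments of this side by notches, at integer distances at least $100$ from each other and from the corners. Each notch has its own parameter $t$.

The resulting polygon is simple for all values of the parameters. Indeed, the steps of $U_t$ have arguments in $[0,\pi]$; at most one is horizontal, and it is neither the first nor the last. So $U_t$ is embedded and lies, apart from its ends, strictly between the heights of its ends. The same holds for $D_t$. These paths have length $5$ and are attached more than $10$ apart, so they are disjoint.

The interior angles at the first and second hinge of $U_t$, or of $D_t$, are $2\pi/3-t$ and $2\pi/3+t$. All other corners have angle $2\pi/3$ or $4\pi/3$. In a bump, the two movable pairs have holonomies $i\sqrt3e^{it}$ and $-i\sqrt3e^{it}$, and the path between them has holonomy $12$. In a pit the same holds with the two pairs exchanged. Replacing these three paths by their chords changes the signed area by a constant and leaves a parallelogram. Hence, up to constants, a bump contributes $-12\sqrt3\cos t$ to the area and a pit contributes $12\sqrt3\cos t$.

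Dilate the polygon by a large even integer $L$ and subdivide its sides into unit edges. We call the result a \emph{notched hexagon}. By compactness of the set of parameters, for $L$ large, nonadjacent sides are always at distance greater than $1$. Two vertices on adjacent sides, at distances $p,q\geq1$ from the corner, are at distance at least $\sqrt{p^2-pq+q^2}\geq1$. So a notched hexagon can be used as a tile, and its only diagonals of length $1$ are those that cut off a hinge of angle $\pi/3$.

\subsection{Hinged surfaces}
Fix a cosine sum $F$. For each pair $a<b$, choose a nonempty set of notches, labelled $\{a,b\}$, in which the number of pits minus the number of bumps is $J_{ab}$. For each $a$, choose a notched hexagon carrying the notches whose label contains $a$. We use the same $L$ for all $a$, and we take the hexagon of index $0$ at least ten times as large as the others. For $\theta\in\Delta_n$, let $P_a(\theta)$ be the hexagon of index $a$, with parameter $\theta_b-\theta_a$ at the notches labelled $\{a,b\}$, rotated as a whole by the angle $\theta_a$.

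\begin{lemma}\label{lem:core}
For every $k\geq1$ there is a ridge $(X_\theta)_{\theta\in\Delta_n}$ whose tiles are triangles and $k+1$ copies of each $P_a(\theta)$. Its singularities have order $k$, except for the endpoints of a nonempty set of disjoint edges, each of which joins two distinct marked points. Moreover
$$\Area(X_\theta)=\mathrm{const}+24\sqrt3(k+1)L^2F(\theta).$$
\end{lemma}
\begin{proof}
At a hinge $x$ of $P_a(0)$ with label $\{a,b\}$, put $w(x)=k-1$ if $a<b$ and $w(x)=0$ if $a>b$. At all other vertices put $w(x)=k$. The sum is even, since the number of vertices is even and hinges come in fours. Let $B_a$ be the $\delta$-stiff surface given by Proposition~\ref{prop:stiff}, for a value of $\delta$ to be chosen below. Rotate $B_a$ by the angle $\theta_a$, and number its boundary components from $0$ to $k$.

Glue the fixed edges of the $j$-th copy of $P_a(\theta)$ to the corresponding edges of the $j$-th boundary component of $B_a$. The movable edges of a notch labelled $\{a,b\}$ have been rotated by $\theta_a+(\theta_b-\theta_a)=\theta_b$. Glue them to the corresponding edges of the same notch on the $j$-th boundary component of $B_b$. This defines a closed connected translation surface $X_\theta$.

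A boundary vertex that is not a hinge gets the angle $\beta(x)+\beta'(x)=2\pi(k+1)$. Turning around a hinge, we cross one corner of each of $P_a(\theta)$, $B_b$, $P_b(\theta)$ and $B_a$. The two notches have opposite parameters, so the total angle is
$$\tfrac{2\pi}3+\tfrac{2\pi}3+\tfrac{4\pi}3+\tfrac{4\pi}3+2\pi(k-1)=2\pi(k+1).$$
This proves the statement on the singularities. The formula for the area holds because each notch occurs in $2(k+1)$ tiles.

It remains to show that we have a ridge. Below, $c_1,c_2,c_3$ are constants that depend on $k$ and on the notched hexagons, but not on $\delta$ or on the surfaces $B_a$. Let $S$ be a small deformation of $X_{\theta^*}$ with $\Sys(S)\geq1$. It is expanding. Every edge belongs to a triangle and $\sqrt3/6>1/4$, so by \eqref{eq:area} the total area of the triangles has increased by at least $\rho/4$.

Choose a boundary edge $e_a$ of each $B_a$ and put $\theta'_a=\theta^*_a+\alpha_{e_a}$. After rotating $S$ we may assume that $\theta'_0=0$. By stiffness, every boundary edge $e$ of $B_a$ satisfies
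\begin{equation}\label{eq:close}
\varepsilon_e+|\theta^*_a+\alpha_e-\theta'_a|\leq\delta\rho.
\end{equation}
We claim that $\theta'_b-\theta'_a\leq\frac\pi3(1+c_1\delta\rho)$ for all $a,b$. This is clear for small deformations if $\theta^*_b-\theta^*_a<\pi/3$. Otherwise $P_a(\theta^*)$ has a hinge of angle $\pi/3$ between an edge of $B_a$ and an edge of $B_b$. In $S$, the angle of this hinge is within $2\delta\rho$ of $2\pi/3-(\theta'_b-\theta'_a)$, and its two edges have lengths in $[1,e^{\delta\rho}]$. The diagonal that cuts it off is a saddle connection, hence has length at least $1$. The claim follows from the law of cosines.

Thus $\theta=\theta'/(1+c_1\delta\rho)$ belongs to $\Delta_n$, and it tends to $\theta^*$ as $S$ tends to $X_{\theta^*}$. By \eqref{eq:close}, the holonomies in $S$ and in $X_\theta$ of any edge of a notched hexagon differ by at most $c_2\delta\rho$. The area of a polygon is a quadratic form in its edges, so the total areas of the notched hexagons in $S$ and in $X_\theta$ differ by at most $c_3\delta\rho$. Choosing $\delta\leq1/(8c_3)$, we get
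$$\Area(S)\geq\Area(X_\theta)+\rho/8.$$
If $\rho=0$, then $\theta=\theta'$ and each $B_a$, being connected, has only been rotated. In that case $S=X_\theta$.
\end{proof}

\subsection{Reaching every component}
\begin{lemma}\label{lem:sum}
The slit sums, along given edges, of the surfaces of two ridges indexed by $\Omega$ and $\Omega'$ form a ridge indexed by $\Omega\times\Omega'$.
\end{lemma}
\begin{proof}
Let $S$ be a small deformation of such a sum, with $\Sys(S)\geq1$. The two copies of the slit bound the union of the tiles of one summand, so they still have the same holonomy. Hence $S$ is the slit sum of small deformations $S_1,S_2$ of the two summands. By Lemma~\ref{lem:unit}, the shortest saddle connections of $S_1$ and $S_2$ are edges or diagonals of tiles, so they also appear in $S$. Therefore $\Sys(S_j)\geq1$, and the definition of a ridge applies to $S_1$ and to $S_2$. Areas add up, so we are done if one of the two areas is strictly larger than that of its model. Otherwise $S_1$ and $S_2$ are rotated members of the two ridges, and $S$ is a rotation of their slit sum.
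\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ridge}]
\emph{Blocks.} Let $k\geq1$ and take the ridge of Lemma~\ref{lem:core}. Along all but one of its distinguished edges, form the slit sum with an equilateral surface of $\HH(k-1,k-1)$, slit along an edge with distinct endpoints. We obtain a ridge $X^k$ in a stratum $\HH(k^{N_k},0,0)$, with an edge joining the two marked points. Next, take a spanning tree of the graph of edges of $X^1$, and along each of its edges form the slit sum with the equilateral torus of $\HH(0)$. All singularities merge, and we obtain a ridge $X^0$ in a stratum $\HH(N_0)$. Put $q_k=N_k+2$ for $k\geq0$. Note that $q_0$ and $kq_k$ are even.

These blocks give the following operations on a surface with a unit decomposition.
\begin{itemize}
\item[($O_0$)] Along an edge joining a singularity of order $p$ to a distinct marked point, form the slit sum with $X^0$. The two points become one singularity of order $p+q_0$.
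\item[($O_k$)] Along an edge joining two distinct marked points, form the slit sum with $X^k$, slit between its marked points. This creates two simple zeros joined by an edge. If $k\geq2$, raise them to order $k$ by a slit sum with an equilateral surface of $\HH(k-2,k-2)$. The two marked points are replaced by $q_k$ singularities of order $k$.
\end{itemize}

\emph{The stratum.} Let $\HH(k_1,\dots,k_r)$ be a stratum of genus $g$, for the moment without marked points, and let $r_k$ be the number of $k_i$ equal to $k$. From an order $k_i>q_0$ we can subtract $q_0$ up to $\lfloor(k_i-1)/q_0\rfloor\geq k_i/(2q_0)$ times and keep it positive. For $1\leq k\leq q_0$ we can remove up to $\lfloor r_k/q_k\rfloor$ groups of $q_k$ singularities of order $k$. Let $Q$ be the largest of the numbers $2q_0$ and $kq_k$, $1\leq k\leq q_0$. In total at least $(2g-2)/Q-q_0$ such reductions are available, and each lowers the genus by at most $Q/2$. Put $g_0=Q(q_0+1)+4$. If $g\geq mg_0$, we can make $m$ reductions, and we are left with a stratum $\HH'$ of genus at least $4$.

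Take a one-cylinder surface in any component of $\HH'$. For each singularity, choose a horizontal saddle connection leaving it to the right, and put on it as many marked points as the number of times $q_0$ was subtracted from its order. On the first of these saddle connections, put after those points two more marked points for each removed group. By (d) we can make the resulting surface $Y$ equilateral. Now undo the $m$ reductions: apply $(O_0)$ along the successive edges that follow each singularity, and $(O_k)$ along the edges joining the additional pairs. By Lemma~\ref{lem:sum} we obtain a ridge $(S_\theta)_{\theta\in\Delta_n^m}$ in $\HH(k_1,\dots,k_r)$, and it satisfies (1).

By Lemma~\ref{lem:unit}, the shortest saddle connections cut $S_\theta$ into triangles and copies of the polygons $P_a(\theta^l)$, with a unit triangle removed at each hinge of angle $\pi/3$. This gives (3) by (b). The pieces with $a=0$ are recognized by their size. Such a piece, known up to rotation and translation, determines the parameters of its notches, since its five sides without notches fix its position. These parameters are $\theta^l_1,\dots,\theta^l_n$. This proves (2).

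\emph{The component.} The area attains its minimum on $\Delta_n^m$, so the ridge contains a local maximum of $\Sys$, which is not global. By (b) it lies in a nonhyperelliptic component. If some $k_i$ is odd, we are done by (c).

If all $k_i$ are even, so are the orders of $\HH'$, and $Y$ can be chosen with either parity. The edges of $Y$ that we have slit form disjoint embedded segments. So $S_\theta$ is obtained from $Y$ by replacing thin disks around these segments with surfaces having one boundary component, and these surfaces do not depend on the choice of $Y$. Take a symplectic basis made of curves of $Y$ that avoid the disks and of curves in the inserted surfaces. We see that the parities of $S_\theta$ and $Y$ differ by a quantity independent of $Y$. Hence both parities occur.

Finally, if the stratum has marked points, lengthen a horizontal edge of $Y$ that is not slit and put them at its integer points. This does not change the underlying component, and (1)--(3) hold for the same reasons.
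\end{proof}

\section{Prescribed sets of local maxima}
\begin{theorem}\label{th:univ}
Let $X$ be a locally compact semialgebraic set. There is $g_0$ such that, for every nonhyperelliptic component $\CC$ of a stratum of genus at least $g_0$, some open and closed subset of $\MM(\CC)$, consisting of nonglobal maxima, is homeomorphic to $X$.
\end{theorem}

A semialgebraic set has finitely many connected components, and they are semialgebraic. So this theorem and Proposition~\ref{prop:finite} give the first theorem of the introduction.

We have to produce a cosine sum with a prescribed set of local minima. The next lemma is a version of Kempe's construction that stays inside $\Delta_n$. By a \emph{rational form} we mean a function $\theta\mapsto\sum_a c_ae^{i\theta_a}$ with $c_a\in\mathbb{Q}$. As before, $\theta_0=0$.

\begin{lemma}\label{lem:kempe}
Let $d\geq1$. There are an integer $n$, a finite vector $E$ of rational forms, a smooth map $\Theta$ from a neighborhood of $0\in\R^d$ to $\{0\}\times\R^n$, and an affine map $\Pi\colon\{0\}\times\R^n\to\R^d$, such that:
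\begin{enumerate}
\item $\Pi(\Theta(x))=x$ and $E(\Theta(x))=0$;
\item $|\theta-\Theta(\Pi(\theta))|=O(|E(\theta)|)$ for $\theta$ near $\Theta(0)$;
\item for each $\mu\in\{0,\dots,4\}^d$, one coordinate of $\Theta(x)$ is $\pi/3-\mu\cdot x$;
\item $\Pi(\Delta_n)\subset\R^d_{\geq0}$, and $\Theta(x)\in\Delta_n$ for small $x\in\R_{\geq0}^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first explain how to force an angle $c$ to be the midpoint of two angles $a$ and $b$, near base values with $\pi/6<a<b\leq\pi/3$ and $c=(a+b)/2$. Let $f(s)=s-2\arg(2+e^{is})$. We have $f'(s)=3/(5+4\cos s)>0$, and $0<f(s)<s$ for $0<s<\pi$. Introduce three auxiliary angles $p,q,r$ and the equations
\begin{equation}\label{eq:mid}
2e^{ia}+e^{ic}=2e^{ip}+e^{iq},\qquad 2e^{ic}+e^{ib}=2e^{ir}+e^{ip}.
\end{equation}
Reflecting the two terms on the left in the line spanned by their sum gives a solution of each equation, namely
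$$(p,q)=(c-f(c-a),\,a-f(c-a)),\qquad (r,p)=(b-f(b-c),\,c-f(b-c)).$$
At the base values these formulas are compatible, and they define base values of $p,q,r$, which lie in $(0,\pi/3)$. There $p-q$ and $r-p$ are not multiples of $\pi$, so the right-hand sides of \eqref{eq:mid} are local diffeomorphisms in $(p,q)$ and in $(r,p)$. Hence, near the base values, if \eqref{eq:mid} holds up to an error $\epsilon$, then the two formulas hold up to $O(\epsilon)$. Comparing the two expressions for $p$ gives $c=(a+b)/2+O(\epsilon)$. Conversely, if $c=(a+b)/2$, the formulas solve \eqref{eq:mid} exactly.

Now introduce angles $\sigma,\tau$ and the equation $3e^{i\theta_0}+5e^{i\sigma}=7e^{i\tau}$. Since $|3+5\zeta|=7$, it has the solution $\sigma=\pi/3$, $\tau=\arg(3+5\zeta)\in(\pi/6,\pi/3)$. We take these as base values. Again an error $\epsilon$ in the equation allows only an error $O(\epsilon)$ in $\sigma$ and $\tau$.

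Introduce angles $y_1,\dots,y_d$, and $\xi_\mu$ for $\mu\in\{0,\dots,4\}^d\setminus\{0\}$, all with base value $\pi/3$. Put $\xi_0=\sigma$, and define $x=\Pi(\theta)$ by $x_j=2(\pi/3-y_j)$. For each $\mu\neq0$ choose $j$ with $\mu_j>0$, and let $\mu'$ be obtained from $\mu$ by lowering $\mu_j$ by one. Add three angles $\lambda,\lambda',\nu$ and impose, by four systems \eqref{eq:mid} with their own auxiliary angles,
$$\lambda=\frac{\tau+\xi_\mu}2,\qquad\lambda'=\frac{\tau+\xi_{\mu'}}2,\qquad\nu=\frac{\lambda+\sigma}2,\qquad\nu=\frac{\lambda'+y_j}2.$$
These relations determine $\lambda,\lambda',\nu$, and they are compatible exactly when $\xi_\mu=\xi_{\mu'}-x_j$.

Let $\theta_1,\dots,\theta_n$ be all the angles introduced and $E=0$ the system of all the equations. By induction on $\mu$, the solution near the base point is a smooth function $\Theta$ of $x$, with $\xi_\mu=\pi/3-\mu\cdot x$, and the error estimates give (2). On $\Delta_n$ we have $y_j\leq\pi/3$, so $x_j\geq0$. For small $x\in\R^d_{\geq0}$ the angles $\sigma,y_j,\xi_\mu$ lie in $[0,\pi/3]$. So do the other angles introduced, because their base values lie in $(0,\pi/3)$. This gives (4).
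\end{proof}

\begin{lemma}\label{lem:cos}
Let $K$ be a finite simplicial complex and $K'$ a subcomplex. There are a cosine sum $F$ and compact sets $W'\subset W\subset\Delta_n$, with $(W,W')$ homeomorphic to $(|K|,|K'|)$, such that:
\begin{enumerate}
\item $F$ is equal to a constant $F_0$ on $W$;
\item each point of $W\setminus W'$ has a neighborhood $V$ in $\Delta_n$ such that $F>F_0$ on $V\setminus W$;
\item no point of $W'$ is a local minimum of $F$ on $\Delta_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $1,\dots,d-1$ be the vertices of $K$ and apply Lemma~\ref{lem:kempe}. Near $0$, we use $s_j=2-2\cos x_j$ as topological coordinates on $\R^d_{\geq0}$, and we write $t=s_d$. For a rational number $\eta>0$ put
$$p=\Big(\sum_{j<d}s_j-\eta\Big)^2+\sum_{I\notin K}\prod_{j\in I}s_j,\qquad q=\sum_{I\notin K'}\prod_{j\in I}s_j,$$
where $I$ runs over nonempty subsets of $\{1,\dots,d-1\}$. In $\R^d_{\geq0}$ the set $\{p=t=0\}$ is a copy of $|K|$, on which $q$ vanishes exactly along $|K'|$. Let $W$ and $W'$ be the images under $\Theta$ of these two sets. We fix $\eta$ so small that $W$ lies in an open neighborhood $U\subset\Delta_n$ of $\Theta(0)$ on which the conclusions of Lemma~\ref{lem:kempe} apply.

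Each polynomial $h\in\{p,qt,t^2\}$ has degree at most $2$ in each variable. So $e^{-2i(x_1+\dots+x_d)}h$ is a rational combination of the $e^{-i\mu\cdot x}$ with $\mu\in\{0,\dots,4\}^d$. By Lemma~\ref{lem:kempe}(3), there is a rational form $\ell_h$ with $|\ell_h\circ\Theta|=|h|$. View $h$ as a function on $U$ by means of $\Pi$. By Lemma~\ref{lem:kempe}(2) there is an integer $c$ such that $\big||\ell_h|-|h|\big|\leq c|E|$ on $U$. Define
$$G=(4c^2+1)|E|^2+|\ell_p|^2+|\ell_{qt}|^2-|\ell_{t^2}|^2.$$
Expanding the squares shows that a positive multiple of $G$ is a cosine sum $F$ plus a constant. We have
$$G\circ\Theta=p^2+q^2t^2-t^4,\qquad G\geq|E|^2+\tfrac12p^2+t^2\big(\tfrac12q^2-2t^2\big)\quad\text{on }U.$$
The equality shows that $G=0$ on $W$, and that $G$ becomes negative when we increase $t$ from a point of $W'$. Near a point of $W\setminus W'$ we have $\frac12q^2-2t^2>0$. There the inequality shows that $G>0$ unless $E$, $p$ and $t$ vanish, that is, unless we are on $W$.
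\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:univ}]
After a semialgebraic homeomorphism, $X$ is bounded. As $X$ is locally compact, $\overline X\setminus X$ is closed. By the triangulation theorem \cite[Theorem~9.2.1]{BCR}, $X$ is homeomorphic to $|K|\setminus|K'|$ for a finite complex $K$ and a subcomplex $K'$. Take $F,W,W'$ from Lemma~\ref{lem:cos} and apply Theorem~\ref{th:ridge} with $m=1$. The map $\iota\colon\theta\mapsto[S_\theta]$ is continuous and injective, hence an embedding of $\Delta_n$ in $\mathbb{P}\CC$, and its image contains no global maximum.

By the first part of Lemma~\ref{lem:ridge}, $\iota(W\setminus W')=\iota(W)\cap\MM(\CC)$. This set is closed in $\MM(\CC)$ because $W$ is compact. It is open in $\MM(\CC)$ by the second part of Lemma~\ref{lem:ridge} and Lemma~\ref{lem:cos}(2).
\end{proof}

\begin{theorem}\label{th:dim}
There is $g_1$ such that, for every nonhyperelliptic component $\CC$ of a stratum of genus $g\geq g_1$, the set $\MM(\CC)$ contains an embedded cube of dimension $\lfloor g/g_1\rfloor$.
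\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:cos} to a segment $K$ with $K'=\emptyset$. We get a cosine sum with an arc $W$ of local minima. Let $g_1$ be the constant of Theorem~\ref{th:ridge} for this sum, and let $m=\lfloor g/g_1\rfloor$. Choose disjoint closed subarcs $W_1,\dots,W_m$ of $W$. By Theorem~\ref{th:ridge}(1) and Lemma~\ref{lem:ridge}, the map $\theta\mapsto[S_\theta]$ sends $W_1\times\dots\times W_m$ into $\MM(\CC)$. It is injective there by Theorem~\ref{th:ridge}(2).
\end{proof}

\section{Rigid surfaces}
Following \cite{BG1}, a surface $S\in\CC$ is rigid if all other points of $\mathbb{P}\CC$ close to $[S]$ have fewer shortest saddle connections than $S$. A local maximum need not be rigid, even if it is strict.

\begin{proposition}\label{prop:nonrigid}
In every nonhyperelliptic component $\CC$ of large enough genus, $\Sys$ has a strict local maximum in $\mathbb{P}\CC$ that is not rigid.
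\end{proposition}
\begin{proof}
Apply Theorem~\ref{th:ridge} with $m=n=1$ and $F=-\cos\theta_1$. The area has a strict minimum at $\theta=0$, so $[S_0]$ is a strict local maximum by the definition of a ridge. For $|\theta_1|<\pi/3$ the classes $[S_\theta]$ are distinct, and their shortest saddle connections are exactly the edges. So they all have the same number of shortest saddle connections.
\end{proof}

For surfaces cut by their shortest saddle connections into equilateral triangles and regular hexagons, local maxima are rigid \cite[Proposition~5.2]{BG1}. The converse fails.

\begin{proposition}\label{prop:rigid}
The surface of Figure~\ref{fig:rigid} is cut by its shortest saddle connections into six equilateral triangles and two regular hexagons. It is rigid, and it is not a local maximum of $\Sys$.
\end{proposition}

\begin{figure}[htb]
\begin{tikzpicture}[scale=1,auto=right,every node/.style={font=\small,inner sep=2pt}]
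\draw (0,0) --node{$0$} ++(0:1) --node{$1$} ++(60:1) --node{$2$} ++(120:1) --node{$3$} ++(180:1) --node{$4$} ++(240:1) --node{$5$} ++(300:1);
\draw (3.1,0) --node{$3'$} ++(0:1) --node{$4'$} ++(60:1) --node{$5'$} ++(120:1) --node{$0$} ++(180:1) --node{$1'$} ++(240:1) --node{$2'$} ++(300:1);
\draw (6.2,0) --node{$1'$} ++(60:1) --node{$5$} ++(120:1) --node{$1$} ++(240:1) --node{$5'$} ++(300:1);
\draw (5.7,0.866)--(6.7,0.866);
\draw (8.8,0.866) --node[pos=0.7]{$3$} ++(0:1) --node{$2'$} ++(120:1) --node{$3'$} ++(180:1) --node{$4'$} ++(240:1) --node{$2$} ++(300:1) --node[pos=0.4]{$4$} ++(60:1);
\draw (8.8,0.866)--++(60:1);
\draw (8.8,0.866)--++(120:1);
\draw (8.8,0.866)--++(180:1);
\end{tikzpicture}
\caption{Sides with the same label are glued. The surface lies in $\HH(2,0^4)$.}
\label{fig:rigid}
\end{figure}

\begin{proof}
The first statement is Lemma~\ref{lem:unit}. Consider a deformation in which all triangles remain equilateral of side $1$. Up to a rotation, the piece made of four triangles is fixed, the rhombus is rotated by an angle $t$, and the edge labelled $0$ has some holonomy $z$ close to $1$. The first hexagon has the sides
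$$z,\quad \zeta e^{it},\quad \zeta^2,\quad \zeta^3,\quad \zeta^4,\quad \zeta^5e^{it},$$
and the second one has the opposite sides. Both close up if and only if $z=2-e^{it}$.

For small $t\neq0$ we have $|z|>1$. So the only nearby surfaces in which all edges have length $1$ are rotations of the given one, which is therefore rigid. On the other hand, the deformed surfaces still have systole $1$. Each of their hexagons has area $\sqrt3\cos t+\sqrt3/2$, so the total area is strictly smaller for $t\neq0$.
\end{proof}

\begin{rem}
The marked points play no role. Choose a spanning tree of the graph of edges that avoids the edge labelled $0$, and form the slit sum with the equilateral torus along each of its four edges. The same argument applies to the resulting surface, which lies in $\HH(10)$.
\end{rem}

\end{document}
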